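\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,xcolor,empheq}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.2em}
\definecolor{myblue}{rgb}{.85,.85,1}
\newcommand*\bluebox[1]{\colorbox{myblue}{\hspace{1em}#1\hspace{1em}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\conv}{conv}
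\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{argmin}

\title{\textsf{The Douglas--Rachford algorithm solves the convex relaxation\\
of possibly inconsistent mixed-integer problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Douglas--Rachford algorithm is routinely run on discrete and
mixed-integer problems, where it has no convergence guarantee and may have
no fixed point. For convex functions, its behaviour in the absence of
solutions is governed by the minimal displacement vector and the normal
problem.

We prove that the same two objects, computed for the convex relaxation,
govern the nonconvex iteration. For mixed-integer linear and convex
quadratic problems with bounded integer variables, feasible or not, every
Douglas--Rachford sequence stays at a bounded distance from the orbit of
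the relaxed problem. In the linear case, for every fixed step size above a
threshold, bounded shadows solve the relaxed normal problem exactly in the
mean, at the rate $O(1/n)$. For feasibility problems there is no threshold.
The results apply to progressive hedging for stochastic integer programs.
They rest on a boundedness theorem for products of affine nonexpansive
maps that contains both the perceptron cycling theorem and Meshulam's
theorem on products of projections.
\end{abstract}

\section{Introduction}

\subsection{Problem statement and contribution}\label{s:main}

In this paper,
\begin{empheq}[box=\bluebox]{equation*}
\text{$X$ is a real Hilbert space, $f,g\colon X\to\left]-\infty,+\infty\right]$
are proper, and $\gamma>0$.}
\end{empheq}
Neither function need be convex, so the proximal mapping
$P_fx:=\argmin\big(f+\frac12\|\cdot-x\|^2\big)$ may be set-valued. A
\emph{Douglas--Rachford sequence} (DR sequence) for $(\gamma f,\gamma g)$
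is any sequence $(x_n,p_n,q_n)_{n\in\mathbb N}$ with
\begin{empheq}[box=\bluebox]{equation}\label{e:DR}
p_n\in P_{\gamma f}x_n,\qquad q_n\in P_{\gamma g}(2p_n-x_n),\qquad
x_{n+1}=x_n-p_n+q_n.
\end{empheq}
The starting point and the selections are arbitrary. The points $p_n$ and
$q_n$ are the \emph{shadows}, and their means are
\[
\hat p_n:=\frac1n\sum_{j<n}p_j,\qquad \hat q_n:=\frac1n\sum_{j<n}q_j.
\]

For convex $f$ and $g$, this is the method of Lions and Mercier \cite{LM}
for minimizing $f+g$. Bauschke and Moursi \cite{BM} determined what it does
when the domains are disjoint. Under their hypotheses, $x_n$ drifts with
velocity $-v$, where $v$ is the gap vector between the domains, and $p_n$
converges weakly to a solution of the \emph{normal problem} of minimizing
$f+g(\cdot-v)$.

Much of the use of \eqref{e:DR}, however, is on discrete problems
\cite{ERT,Tak,WW}. There the iteration is discontinuous, and it can cycle
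even when the problem is feasible \cite{BN}. Our \emph{goal} is to
determine what it computes on such problems.

Let $X$ be finite-dimensional. We call $f$ \emph{mixed-integer linear} if
\begin{empheq}[box=\bluebox]{equation}\label{e:MI}
f=\min_{i\in I}f_i,
\end{empheq}
where $I$ is finite and the $f_i$ are proper polyhedral convex functions
whose epigraphs have the same recession cone. Its \emph{relaxation}
$\bar f$ is defined by $\epi\bar f=\conv\epi f$. We call $f$
\emph{mixed-integer quadratic} if $f=h+f_0$, where $h$ is a positive
semidefinite quadratic form and $f_0$ is mixed-integer linear; then
$\bar f:=h+\bar f_0$.

The class \eqref{e:MI} goes back to Jeroslow and Lowe \cite{JL}. It contains
all proper polyhedral convex functions, all proper functions with finite
domain, and the indicators of finite unions of polytopes. It also contains
every proper function of the form
\begin{equation}\label{e:MILP}
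f(y)=\min\big\{\scal{c}{(y,y',\zeta)}\ \big|\ A(y,y',\zeta)\le b,\
y'\in\RR^m,\ \zeta\in F\big\},\qquad F\text{ finite}.
\end{equation}
Indeed, fixing $\zeta$ changes only the right-hand side, which does not
affect the recession cone. Thus all mixed-integer linear programs with
bounded integer variables are covered. The continuous variables may be
unbounded.

Let $T$ be the Douglas--Rachford operator of $(\gamma\bar f,\gamma\bar g)$
and let $v$ be its minimal displacement vector. For mixed-integer quadratic
functions, every $\gamma>0$ and every DR sequence, we prove
(Theorem~\ref{t:bdd}):
\begin{itemize}
\item \textbf{(bounded deviation)}\;
$\sup_n\|x_n-T^nx_0\|<+\infty$ and $\sup_n\|x_n+nv\|<+\infty$.
\end{itemize}
Now let $f$ and $g$ be mixed-integer linear with
$0\in\dom\bar f^*+\dom\bar g^*$. This condition is necessary for the
shadows to be bounded. It holds if one function has bounded domain or if
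both are bounded below. Let $\mu$ and $Z$ be the optimal value and the
solution set of the \emph{relaxed normal problem}
\begin{empheq}[box=\bluebox]{equation}\label{e:normal}
\text{minimize}\quad \bar f(y)+\bar g(y-v).
\end{empheq}
Our main result (Theorem~\ref{t:main}) provides a threshold $\gamma_0$,
depending only on $f$ and $g$, such that every DR sequence with
$\gamma\ge\gamma_0$ has the following properties:
\begin{itemize}
\item \textbf{(exact value identity)}\; for some $k^*\in X$ and all large $n$,
\[f(p_n)+g(q_n)=\mu+\scal{k^*}{p_n-q_n-v};\]
\item \textbf{(mean shadow convergence)}\;
$d_Z(\hat p_n)=O(1/n)$ and $\hat p_n-\hat q_n-v=O(1/n)$;
\item \textbf{(mean value convergence)}\;
$\frac1n\sum_{j<n}\big(f(p_j)+g(q_j)\big)=\mu+O(1/n)$.
\end{itemize}
For indicator functions the step size plays no role, so these statements
hold without any threshold. No constraint qualification, uniqueness or
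tightness of the relaxation is assumed.

Thus the algorithm, which never forms a convex hull, solves the convexified
problem without bias at a fixed step size. When a binary program has a
unique relaxed solution, it follows that for $\gamma\geq\gamma_0$ the
shadows converge if and only if there is no relaxation gap
(Corollary~\ref{c:gap}).

The threshold and the constants are not explicit. We make no claim that an
integer solution is found when there is a gap. Examples~\ref{ex:discs}
and~\ref{ex:line} show that polyhedrality, the common recession cone and
the threshold cannot be dropped.

\subsection{Brief history for the nonconvex case}

The convex inconsistent theory began with two sets \cite{BCL}, and it led
to \cite{BM} and to infeasibility tests such as those in \cite{BGSB,RLY}.
Its basic tool is the firm nonexpansiveness of the iteration, which is lost
without convexity.

For unions of convex sets, convergence near suitable fixed points is proved
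in \cite{BN}. The analysis of \cite{TP} is global but requires one function
to be smooth, which excludes disjoint domains. The global results for sets
that are closest to ours treat special configurations: a sphere and a line
\cite{Benoist}, a half-space and a compact set \cite{ABT}, and a hyperplane
and a finite set \cite{BDL}. In the last case, Bauschke, Dao and Lindstrom
proved boundedness when the hyperplane has points of the set on both sides.
For two points they also found the limiting frequencies and characterized
periodicity. We are not aware of such results for two arbitrary finite
sets, or in the presence of an objective.

In stochastic programming, \eqref{e:DR} is the progressive hedging method
\cite{RW91}, a standard heuristic for problems with integer variables
\cite{WW}. Gade et al.\ \cite{Gade} derived Lagrangian bounds from its
multipliers. Boland et al.\ \cite{Boland} noted the lack of a convergence
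guarantee and added Frank--Wolfe steps in order to solve the convex hull
relaxation. Corollary~\ref{c:PH} shows that, for a small penalty, the
unmodified method already solves that relaxation in the mean. For the dual
subgradient method with a constant step, averaging is known to give
approximate solutions, with error bounds that depend on the step
\cite{NO,SHN}. Lemma~\ref{l:enter} is an analogue of the attraction
estimate of \cite{SHN}. Passing from such an estimate to exactness is the
main work of Section~\ref{s:exact}.

Theorem~\ref{t:cycle} has two ancestors. One is the perceptron cycling
theorem \cite{BL,AH} for translations; see \cite{Adler,Harks} for related
invariant sets. The other is Meshulam's theorem \cite{Mesh} for projections
onto affine subspaces, extended to polyhedra in \cite{BT}. Our Lyapunov
function packages the kind of induction over subspaces used in
\cite{BL,Mesh}. That a cycling theorem yields $O(1/n)$ convergence of means
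is familiar from herding \cite{Herd}. Section~\ref{s:relax} uses
approximate monotonicity in the spirit of \cite{BIS}.

\subsection{Organization of the paper}

Section~\ref{s:aux} lists the known results that we need.
Section~\ref{s:relax} compares a nonconvex DR sequence with a convex one.
The cycling theorem is proved in Section~\ref{s:cycle} and applied in
Section~\ref{s:dyn}. Section~\ref{s:exact} contains the main result and its
corollaries. Our notation follows \cite{BC}; in particular, $d_C$ is the
distance to a set $C$, and $\Gamma_0(X)$ is the set of proper lower
semicontinuous convex functions on $X$.

\section{Background material and auxiliary results}\label{s:aux}

Given a DR sequence, set $u_n:=x_n-p_n$ and $w_n:=2p_n-x_n-q_n$. Then
\begin{equation}\label{e:id}
x_n=p_n+u_n,\qquad x_{n+1}=q_n+u_n,\qquad
x_n-x_{n+1}=p_n-q_n=u_n+w_n.
\end{equation}
For $\varphi,\psi\in\Gamma_0(X)$, the Douglas--Rachford operator and its
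minimal displacement vector are
\[
T:=\Id-P_\varphi+P_\psi(2P_\varphi-\Id),\qquad
v:=P_{\overline{\ran}(\Id-T)}(0).
\]
We also write $v_D:=P_{\overline{\dom\varphi-\dom\psi}}(0)$ and
$v_R:=P_{\overline{\dom\varphi^*+\dom\psi^*}}(0)$.

\begin{fact}[\cite{LM,Pazy,BR}]\label{f:pazy}
The operator $T$ is firmly nonexpansive. For every $x\in X$, we have
$T^nx/n\to-v$ and $T^nx-T^{n+1}x\to v$.
\end{fact}

\begin{fact}[{\cite[Remark~2.3, Propositions~3.3, 5.3, 6.2 and 6.6]{BM}}]
\label{f:BM}
Let $X$ be finite-dimensional and suppose that $\bar x-T\bar x=v$. Then the
following hold:
\begin{enumerate}
\item $v=v_D+v_R$.
\item $T^n\bar x=\bar x-nv$ and $P_\varphi T^n\bar x=P_\varphi\bar x-nv_R$.
\item If $v_R=0$, then $\varphi+\psi(\cdot-v)$ attains a finite minimum,
and for every $x\in X$ the sequence $(P_\varphi T^nx)$ converges to a
minimizer.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:poly}
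Let $X$ be finite-dimensional. Then the following hold:
\begin{enumerate}
\item If each of $\varphi,\psi$ is the sum of a positive semidefinite
quadratic form and a proper polyhedral convex function, then
$v\in\ran(\Id-T)$. Moreover, $v=0$ if and only if $\varphi+\psi$ attains a
finite minimum.
\item If $\varphi$ is polyhedral convex and $\min\varphi=0$, then
$d_{\argmin\varphi}\le\kappa\varphi$ for some $\kappa>0$.
\item If a finite system of linear inequalities has no solution, then
there is $\eta>0$ such that every point violates one of them by at least
$\eta$.
\end{enumerate}
\end{fact}
\begin{proof}
(i): The proximal mappings are piecewise affine with finitely many
polyhedral cells \cite[Proposition~12.30]{RW}. Hence $\ran(\Id-T)$ is a
finite union of polyhedra, and so it is closed. Thus $v=0$ if and only if
$T$ has a fixed point, that is, if and only if
$\partial\varphi+\partial\psi$ has a zero. Now use the polyhedral sum rule
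\cite[Theorem~23.8]{Rock}.
(ii): This is Hoffman's bound \cite{Hoff}.
(iii): The largest violation is a positive polyhedral convex function, so
it attains its infimum.
\end{proof}

Finally, let $L$ be a linear nonexpansive map on a finite-dimensional
space. If $Ly=y$, then $\|L^*y-y\|^2=\|L^*y\|^2-\|y\|^2\le0$. By symmetry,
\begin{equation}\label{e:ker}
\ker(\Id-L)=\ker(\Id-L^*)=\big(\ran(\Id-L)\big)^\perp.
\end{equation}

\section{Relaxations}\label{s:relax}

We say that $\bar f\in\Gamma_0(X)$ is an \emph{$\eps$-relaxation} of $f$ if
$\bar f\le f$ and, whenever $p\in P_fx$,
\begin{equation}\label{e:rel}
(\forall y\in X)\qquad \bar f(y)\ge f(p)+\scal{x-p}{y-p}-\eps.
\end{equation}
Expanding the square in the definition of $P_f$ shows that $p\in P_fx$
implies
\begin{equation}\label{e:prox}
(\forall y\in X)\qquad f(y)\ge f(p)+\scal{x-p}{y-p}-\tfrac12\|y-p\|^2.
\end{equation}

Let $f=h+f_0$ be mixed-integer quadratic, with $f_0=\min_{i\in I}f_i$. By
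the Minkowski--Weyl theorem, there are finite sets
$E_i,C\subseteq X\times\RR$ such that
\begin{equation}\label{e:gen}
\epi f_i=\conv E_i+\cone C,\qquad
\epi\bar f_0=\conv E+\cone C,\qquad E:=\bigcup_{i\in I}E_i.
\end{equation}
In particular, $\bar f_0$ is proper and polyhedral. If
$p\in P_{\gamma f}x$ and $i$ is an index with $f_0(p)=f_i(p)$, then
$p=P_{\gamma(h+f_i)}x$. Therefore
\begin{equation}\label{e:piece}
(x-p)/\gamma-\nabla h(p)\in\partial f_i(p).
\end{equation}

\begin{lemma}\label{l:rel}
The following hold:
\begin{enumerate}
\item Every $f\in\Gamma_0(X)$ is a $0$-relaxation of itself.
\item If $f$ is bounded below and $\dom f$ is bounded, then $f^{**}$ is an
$\eps$-relaxation of $f$ with $\eps=\frac12(\diam\dom f)^2$.
\item If $f$ is mixed-integer quadratic, then $\gamma\bar f$ is an
$\eps$-relaxation of $\gamma f$ with
\[
\eps=\max\big\{\tfrac12\|e'-e\|^2+\gamma h(e'-e)\ \big|\
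(e,\alpha),(e',\alpha')\in E\big\}.
\]
In the linear case, $\eps$ does not depend on $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): In this case $x-p\in\partial f(p)$.

(ii): By \eqref{e:prox}, the right side of \eqref{e:rel} is a continuous
affine minorant of $f$, and hence of $f^{**}$.

(iii): Let $p\in P_{\gamma f}x$ and let $s$ be the subgradient in
\eqref{e:piece}. Write $(p,f_0(p))=(e,\alpha)+(r,\tau)$ with
$(e,\alpha)\in\conv E_i$ and $(r,\tau)\in\cone C$. Take
$(e',\alpha')\in E$ and $(r',\tau')\in\cone C$. The point $y=e'+r$
satisfies $f_0(y)\le\alpha'+\tau$ and $y-p=e'-e$. Applying \eqref{e:prox}
to $\gamma f$ at this point gives
\[
\gamma(\alpha'-\alpha)\ge\gamma\scal{s}{e'-e}-\gamma h(e'-e)
-\tfrac12\|e'-e\|^2\ge\gamma\scal{s}{e'-e}-\eps,
\]
where the last step uses the convexity of $\gamma h+\frac12\|\cdot\|^2$.
Since $(e,\alpha)+(r',\tau')\in\epi f_i$ and $s\in\partial f_i(p)$, we also
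have $\tau'-\tau\ge\scal{s}{r'-r}$. Combining the two inequalities and
using \eqref{e:gen}, we obtain
\[
(\forall y\in X)\qquad
\gamma\bar f_0(y)\ge\gamma f_0(p)+\gamma\scal{s}{y-p}-\eps.
\]
It remains to add the gradient inequality for $\gamma h$ at $p$.
\end{proof}

\begin{lemma}\label{l:affine}
Let $f$ and $g$ be mixed-integer quadratic. Then there is a finite set of
affine nonexpansive maps such that every step of every DR sequence for
$(\gamma f,\gamma g)$ has the form $x_{n+1}=Sx_n$ with $S$ in this set. In
the linear case, $Sx=Lx+b+\gamma b'$, where $(L,b,b')$ ranges over a finite
set that does not depend on $\gamma$.
\end{lemma}
\begin{proof}
Let $p=P_{\gamma(h+f_i)}x$ as above. Write $f_i$ as a maximum of finitely
many affine functions, restricted to the solution set of finitely many
linear inequalities. Let $A$ be the affine subspace on which the functions
active at $p$ agree and the inequalities active at $p$ are equations. Let
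$c$ be the gradient of one active function. Near $p$ in $A$, the function
$f_i$ equals $\scal{c}{\cdot}$ up to a constant. A local minimizer of a
convex function is global, so
\[
p=P_{\gamma(h+\scal{c}{\cdot}+\iota_A)}x.
\]
This proximal mapping is affine, and it equals $P_A(\cdot-\gamma c)$ when
$h=0$. Only finitely many pairs $(A,c)$ occur, and the same applies to $g$.
Hence every step is an application of one of finitely many affine
Douglas--Rachford operators of convex pairs. These are nonexpansive by
Fact~\ref{f:pazy}.
\end{proof}

For $\varphi\in\Gamma_0(X)$, denote the Fenchel--Young gap by
\[
G_\varphi(p,u):=\varphi(p)+\varphi^*(u)-\scal{p}{u}\ge0.
\]

\begin{proposition}[\textbf{comparison}]\label{p:key}
Let $\bar f$ be an $\eps_f$-relaxation of $f$, let $\bar g$ be an
$\eps_g$-relaxation of $g$, and set $\eps:=\eps_f+\eps_g$. Let
$(x_n,p_n,q_n)$ and $(\bar x_n,\bar p_n,\bar q_n)$ be DR sequences for
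$(f,g)$ and $(\bar f,\bar g)$, respectively. Set $y_n:=x_n-\bar x_n$ and
\[
\Theta_n:=G_{\bar f}(p_n,\bar u_n)+G_{\bar g}(q_n,\bar w_n)
+G_{\bar f}(\bar p_n,u_n)+G_{\bar g}(\bar q_n,w_n)\ge0.
\]
Then
\begin{align}
\|y_{n+1}\|^2+\|y_{n+1}-y_n\|^2+2\Theta_n&\le\|y_n\|^2+2\eps,\label{e:key}\\
\|p_n-\bar p_n\|^2+\|u_n-\bar u_n\|^2&\le\|y_n\|^2+2\eps.\label{e:shadow}
\end{align}
\end{proposition}
\begin{proof}
Set $a:=p_n-\bar p_n$, $a^*:=u_n-\bar u_n$, $b:=q_n-\bar q_n$ and
$b^*:=w_n-\bar w_n$. We have $G_{\bar f}(\bar p_n,\bar u_n)=0$, and
\eqref{e:rel} gives $G_{\bar f}(p_n,u_n)\le\eps_f$. Hence
\begin{align*}
\scal{a}{a^*}&=G_{\bar f}(p_n,\bar u_n)+G_{\bar f}(\bar p_n,u_n)
-G_{\bar f}(p_n,u_n)-G_{\bar f}(\bar p_n,\bar u_n)\\
&\ge G_{\bar f}(p_n,\bar u_n)+G_{\bar f}(\bar p_n,u_n)-\eps_f.
\end{align*}
Since $y_n=a+a^*$, this proves \eqref{e:shadow}. The same argument applies
to $\scal{b}{b^*}$. By \eqref{e:id}, $y_{n+1}=b+a^*$ and
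$y_n-y_{n+1}=a-b=a^*+b^*$. Therefore
\[
\scal{y_n-y_{n+1}}{y_{n+1}}=\scal{a^*+b^*}{b}+\scal{a-b}{a^*}
=\scal{a}{a^*}+\scal{b}{b^*}\ge\Theta_n-\eps,
\]
which is \eqref{e:key}.
\end{proof}

\begin{corollary}\label{c:sqrt}
In the setting of Proposition~\ref{p:key}, let $T$ and $v$ belong to
$(\bar f,\bar g)$. Then $\|x_n-T^nx_0\|\le\sqrt{2\eps n}$ and $x_n/n\to-v$.
\end{corollary}
\begin{proof}
Sum \eqref{e:key} with $\bar x_0=x_0$, and use Fact~\ref{f:pazy}.
\end{proof}

In particular, for any two bounded sets in Hilbert space, every DR sequence
drifts with the velocity determined by the gap between their closed convex
hulls. The order $\sqrt n$ cannot be improved in this generality.

\begin{example}
Let $U=\{e_1,e_2,\dots\}$ be an orthonormal basis of $X=\ell^2$, and let
$(f,g)=(\iota_U,\iota_{\{0\}})$. Then $x_n=-(e_1+\dots+e_n)$,
$p_n=e_{n+1}$, $q_n=0$ is a DR sequence, and $\|x_n\|=\sqrt n$. On the
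other hand, $T^n0=0$ because $0\in\overline{\conv}\,U$.
\end{example}

\section{A cycling theorem}\label{s:cycle}

From now on,
\begin{empheq}[box=\bluebox]{equation*}
\text{$X$ is finite-dimensional.}
\end{empheq}
Inequality \eqref{e:key} allows the squared norm to grow by a constant at
each step. We now show that these increments cannot accumulate when the
steps come from finitely many affine nonexpansive maps. The formulation
below has the uniformity needed in Section~\ref{s:exact}.

Let $\mathcal L$ be a finite set of pairs $(L,t)$, where $L$ is a linear
nonexpansive map on $X$ and $Lt=t$. Let $\sigma>0$, $M\ge0$ and
$\beta\ge0$. Call a step $y\mapsto y^+$ \emph{admissible} for
$(\mathcal L,\sigma,M,\beta)$ if
\begin{equation}\label{e:adm}
\|y^+\|^2+\sigma\|y^+-y\|^2\le\|y\|^2+M
\end{equation}
and $y^+=Ly+t+s$ for some $(L,t)\in\mathcal L$ and some $s\in\ran(\Id-L)$
with $\|s\|\le\beta$.

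\begin{theorem}[\textbf{cycling theorem}]\label{t:cycle}
There is a constant $c=c(\mathcal L,\sigma,M,\beta)\ge0$ such that every
finite or infinite sequence of admissible steps
$y_0\mapsto y_1\mapsto\cdots$ satisfies $\|y_n\|^2\le\|y_0\|^2+c$.
\end{theorem}
\begin{proof}
With each $(L,t)\in\mathcal L$, associate the subspace
$F:=\ker(\Id-L)\cap\{t\}^\perp$ and the projector $Q$ onto $\ran(\Id-L)$.
For an admissible step that uses this pair, set $\Delta:=y^+-y$. By
\eqref{e:ker},
\begin{equation}\label{e:delta}
\Delta=t+Q\Delta,\qquad Q\Delta=s-(\Id-L)Qy,\qquad \Delta\perp F.
\end{equation}

We claim that for each $\tau\ge0$ there is a number $\omega(\tau)$ such
that every admissible step satisfies
\begin{equation}\label{e:omega}
\|y\|^2-\|y^+\|^2\le\tau\quad\Longrightarrow\quad d_F(y^+)\le\omega(\tau).
\end{equation}
In this paragraph, ``bounded'' means bounded in terms of $\tau$ and
$(\mathcal L,\sigma,M,\beta)$. Suppose that $\|y\|^2-\|y^+\|^2\le\tau$. By
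\eqref{e:adm}, both $\Delta$ and $\|y^+\|^2-\|y\|^2$ are bounded. Hence so
is $2\scal{\Delta}{y^+}=\|y^+\|^2-\|y\|^2+\|\Delta\|^2$. Since $\Id-L$ is
injective on $\ran Q$, \eqref{e:delta} shows that $Qy$ is bounded. Then
$Qy^+=Qy+Q\Delta$ is bounded, and so is
$\scal{t}{y^+}=\scal{\Delta}{y^+}-\scal{Q\Delta}{Qy^+}$. As $F^\perp$ is
the orthogonal sum of $\ran Q$ and $\RR t$, this proves \eqref{e:omega}.

Let $\mathcal W$ be the finite family consisting of $X$ and all
intersections of the subspaces $F$. The seminorms $d_{W\cap F}$ and
$d_W+d_F$ have the same kernel. So there is $\theta$ with
$d_{W\cap F}\le\theta(d_W+d_F)$ for all $W\in\mathcal W$ and all $F$.
Define
\[
c_0:=0,\qquad c_{j+1}:=c_j+1+\theta^2\big(\sqrt{c_j}+\omega(c_j)\big)^2,
\]
and
\[
\Phi(y):=\max_{W\in\mathcal W}\big(\|P_Wy\|^2+c_{\codim W}\big)
=\|y\|^2+\max_{W\in\mathcal W}\big(c_{\codim W}-d_W^2(y)\big).
\]
Then $\|\cdot\|^2\le\Phi\le\|\cdot\|^2+c_{\dim X}$. It therefore suffices
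to show that $\Phi(y^+)\le\Phi(y)$ for each admissible step.

Let $W$ attain the maximum at $y^+$, and set $j:=\codim W$. Comparing $W$
with $X$ gives $d_W^2(y^+)\le c_j$.

If $\|y\|^2-\|y^+\|^2\ge c_j$, then
$\Phi(y^+)\le\|y^+\|^2+c_j\le\|y\|^2\le\Phi(y)$.

If $W\subseteq F$, then $P_Wy^+=P_Wy$ by \eqref{e:delta}, and again
$\Phi(y^+)\le\Phi(y)$.

Suppose that neither holds. Then $W':=W\cap F\in\mathcal W$ has codimension
at least $j+1$, and \eqref{e:omega} gives
$d_{W'}(y^+)\le\theta(\sqrt{c_j}+\omega(c_j))$. Consequently,
\[
c_{\codim W'}-d_{W'}^2(y^+)\ge c_j+1>c_j-d_W^2(y^+).
\]
This contradicts the choice of $W$.
\end{proof}

\begin{corollary}\label{c:cycle}
Let $y_{n+1}=S_ny_n$, where the $S_n$ are taken from a finite set of affine
nonexpansive maps. If every step satisfies \eqref{e:adm}, then $(y_n)$ is
bounded.
\end{corollary}
\begin{proof}
Split the constant term of each map according to \eqref{e:ker}, and apply
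Theorem~\ref{t:cycle}.
\end{proof}

\begin{remark}
A translation $y^+=y+t$ with $\scal{t}{y}\le0$ satisfies \eqref{e:adm} with
$\sigma=1$ and $M=2\|t\|^2$. A projection $y^+=P_Ay$ onto an affine
subspace satisfies it with $\sigma=\frac12$ and $M=2d_A^2(0)$. Thus
Corollary~\ref{c:cycle} contains the perceptron cycling theorem \cite{BL}
and Meshulam's theorem for unrelaxed projections \cite{Mesh}. We need it
for maps that translate in some directions while rotating and contracting
in others.
\end{remark}

\section{Dynamic consequences}\label{s:dyn}

In this section,
\begin{empheq}[box=\bluebox]{equation*}
\text{$f$ and $g$ are mixed-integer quadratic,}
\end{empheq}
$(x_n,p_n,q_n)$ is a DR sequence for $(\gamma f,\gamma g)$, and
$T,v,v_D,v_R$ belong to $(\gamma\bar f,\gamma\bar g)$. DR sequences exist
for every $x_0$, because each proximal subproblem is the minimization of
finitely many strongly convex functions.

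\begin{theorem}[\textbf{bounded deviation}]\label{t:bdd}
The following hold:
\begin{enumerate}
\item The sequences $(x_n+nv)$ and $(x_n-T^nx_0)$ are bounded.
\item The sequences $(p_n+nv_R)$, $(q_n+nv_R)$ and $(u_n+nv_D)$ are bounded.
\item $(x_n)$ is bounded if and only if $\bar f+\bar g$ attains a finite
minimum.
\item $(p_n)$ is bounded if and only if $v_R=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{c:sqrt}, $x_n/n\to-v$. Suppose that a map $Sx=Lx+b$ from
Lemma~\ref{l:affine} is used infinitely often. Dividing $x_{n+1}=Lx_n+b$ by
$n$ and passing to the limit along these steps gives $Lv=v$. Hence, for all
large $n$,
\begin{equation}\label{e:Lv}
x_{n+1}=L_nx_n+b_n\quad\text{and}\quad L_nv=v,
\end{equation}
where $(L_n,b_n)$ ranges over a finite set.

(i): By Fact~\ref{f:poly}(i), there is $\bar x$ with $\bar x-T\bar x=v$.
By Fact~\ref{f:BM}(ii),
\[
y_n:=x_n-T^n\bar x=x_n+nv-\bar x.
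\]
For large $n$, \eqref{e:Lv} gives
$y_{n+1}=L_ny_n+(L_n\bar x+b_n+v-\bar x)$. In view of \eqref{e:key},
Corollary~\ref{c:cycle} shows that $(y_n)$ is bounded. Finally,
$\|T^n\bar x-T^nx_0\|\le\|\bar x-x_0\|$.

(ii): By \eqref{e:shadow} and Fact~\ref{f:BM}(ii), $(p_n+nv_R)$ is bounded.
The other two claims follow from (i), \eqref{e:id} and $v=v_D+v_R$.

(iii): Combine (i) with Fact~\ref{f:poly}(i).

(iv): This follows from (ii).
\end{proof}

\begin{example}[\textbf{polyhedrality is needed}]\label{ex:discs}
Let $U\subseteq\RR^2$ be the union of the closed unit discs centred at
$(\pm2,1)$, and let $(f,g)=(\iota_U,\iota_{\{0\}})$. Then $0\in\conv U$,
but every DR sequence is unbounded.
\end{example}
\begin{proof}
Here $x_{n+1}=x_n-p_n$. Suppose that $(x_n)$ is bounded. The second
coordinates of the $p_n$ are nonnegative and have bounded partial sums, so
$p_n$ approaches $\{(\pm2,0)\}$. The bounded vector $x_{n+1}=x_n-p_n$ is
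normal at $p_n$ to the disc containing $p_n$, so its first coordinate tends
to $0$. Then the first coordinate of $p_n=x_n-x_{n+1}$ tends to $0$, which
is absurd.
\end{proof}

Now suppose that $v_R=0$. This condition does not depend on $\gamma$, and
neither does $v=v_D$. By Facts~\ref{f:BM} and~\ref{f:poly}(i), the solution
set $Z$ of \eqref{e:normal} is nonempty. Fix $z\in Z$ and set
\[
H:=z+\{v\}^\perp,\qquad \tilde f:=f+\iota_H,\qquad
\tilde g:=g(\cdot-v)+\iota_H.
\]
The next result says that the inconsistent iteration becomes, after
finitely many steps, an iteration whose relaxation is consistent.

\begin{proposition}[\textbf{finite reduction}]\label{p:reduce}
Suppose that $v_R=0$. Then the following hold:
\begin{enumerate}
\item $\tilde f$ and $\tilde g$ are mixed-integer quadratic, and they are
mixed-integer linear if $f$ and $g$ are. Their relaxations are
$\bar f+\iota_H$ and $\bar g(\cdot-v)+\iota_H$, and the sum of these is
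$\bar f+\bar g(\cdot-v)$.
\item There is $n_0$ such that $p_n\in H$ and $q_n+v\in H$ for all
$n\ge n_0$.
\item $(x_n+nv,\,p_n,\,q_n+v)_{n\ge n_0}$ is a DR sequence for
$(\gamma\tilde f,\gamma\tilde g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $v=v_D$, we have $\scal{v}{a-b-v}\ge0$ for all $a\in\dom\bar f$ and
$b\in\dom\bar g$. Taking first $b=z-v$ and then $a=z$, we obtain
\begin{equation}\label{e:sep}
\scal{v}{a-z}\ge0\quad\text{and}\quad\scal{v}{z-b-v}\ge0.
\end{equation}

(i): By \eqref{e:sep}, a convex combination of points of $\dom f$ with
positive weights lies in $H$ only if all these points do. Hence $\tilde f$
is proper, and restriction to $H$ commutes with taking the convex hull of
the epigraph. Those pieces $f_i+\iota_H$ that are proper still have a
common recession cone. The same holds for $\tilde g$. Finally,
$\dom\bar f\cap(v+\dom\bar g)\subseteq H$ by \eqref{e:sep}.

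(ii): By \eqref{e:sep},
\[
\theta_n:=\scal{v}{p_n-q_n-v}=\scal{v}{p_n-z}+\scal{v}{z-q_n-v}
\]
is a sum of two nonnegative terms. Its partial sums
$\scal{v}{x_0-x_n-nv}$ are bounded by Theorem~\ref{t:bdd}(i), so
$\theta_n\to0$. For large $n$, \eqref{e:Lv} and \eqref{e:ker} give
$\theta_n=-\scal{v}{b_n}-\|v\|^2$, which takes finitely many values. Hence
$\theta_n=0$ eventually.

(iii): Adding a multiple of $v$ to $x$ changes $\|\cdot-x\|^2$ on $H$ by a
constant. So (ii) yields $p_n\in P_{\gamma\tilde f}(x_n+nv)$ and
$q_n+v\in P_{\gamma\tilde g}(2p_n-x_n-nv)$. Moreover,
$x_{n+1}+(n+1)v=(x_n+nv)-p_n+(q_n+v)$.
\end{proof}

\section{Exactness of the mean shadows}\label{s:exact}

In view of Proposition~\ref{p:reduce}, we first treat the case in which
\begin{empheq}[box=\bluebox]{equation}\label{e:cons}
\text{$f,g$ are mixed-integer linear and $\bar f+\bar g$ attains a finite
minimum $\mu$.}
\end{empheq}
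Set
\[
Z:=\argmin(\bar f+\bar g),\qquad
K:=\{k\in X\mid \bar f^*(k)+\bar g^*(-k)=-\mu\}.
\]
Polyhedral Fenchel duality \cite[Theorem~31.1]{Rock} gives
$K\ne\varnothing$. For $z\in Z$ and $k\in K$, we have
$k\in\partial\bar f(z)$ and $-k\in\partial\bar g(z)$. Hence the constant
sequence $(z+\gamma k,z,z)$ is a DR sequence for
$(\gamma\bar f,\gamma\bar g)$, with $\bar u_n=-\bar w_n=\gamma k$. By
Lemma~\ref{l:rel}(iii), Proposition~\ref{p:key} applies to it with a number
$\eps$ that does not depend on $\gamma$.

Fix $z_0\in Z$ and $k_0\in K$, and define the nonnegative polyhedral convex
functions
\begin{align*}
\pi(p,q)&:=G_{\bar f}(p,k_0)+G_{\bar g}(q,-k_0)
=\bar f(p)+\bar g(q)-\mu-\scal{k_0}{p-q},\\
\pi'(a,b)&:=G_{\bar f}(z_0,a)+G_{\bar g}(z_0,b)
=\bar f^*(a)+\bar g^*(b)+\mu-\scal{z_0}{a+b}.
\end{align*}
Note that $\pi(p,p)=0$ if and only if $p\in Z$, and that $\pi'(a,-a)=0$ if
and only if $a\in K$. Add to $\pi$ and $\pi'$ a polyhedral norm of $p-q$
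and of $a+b$, respectively, and apply Fact~\ref{f:poly}(ii). This yields
$\kappa>0$ such that
\begin{equation}\label{e:eb}
d_Z(p)\le\kappa\big(\pi(p,q)+\|p-q\|\big),\qquad
d_K(a)\le\kappa\big(\pi'(a,b)+\|a+b\|\big).
\end{equation}

The argument has three steps. Every orbit comes within a fixed distance of
some point $z+\gamma k$. It then stays within a fixed distance of that same
point. Because these distances do not grow with $\gamma$, one multiplier
fits all later shadows exactly. The constants $\delta,R,\gamma_1,\gamma_0$
below depend only on $f$ and $g$.

\begin{lemma}[\textbf{entering}]\label{l:enter}
Assume \eqref{e:cons}. There is $\delta>0$ such that, for every
$\gamma\ge1$ and every DR sequence for $(\gamma f,\gamma g)$, there are
$m\in\mathbb N$, $z\in Z$ and $k\in K$ with $\|x_m-z-\gamma k\|\le\delta$.
\end{lemma}
\begin{proof}
Set $y_n:=x_n-z_0-\gamma k_0$. Since $\|y_n\|^2\ge0$ for all $n$, there is
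$m$ with $\|y_m\|^2-\|y_{m+1}\|^2\le1$. Using
$G_{\gamma\varphi}(p,\gamma a)=\gamma G_\varphi(p,a)$, we deduce from
\eqref{e:key} that
\[
\|x_m-x_{m+1}\|^2+2\gamma\pi(p_m,q_m)+2\gamma\pi'(u_m/\gamma,w_m/\gamma)
\le2\eps+1.
\]
By \eqref{e:id} and \eqref{e:eb}, both $d_Z(p_m)$ and
$d_{\gamma K}(u_m)=\gamma d_K(u_m/\gamma)$ are at most
$\delta/2:=\kappa(\eps+\frac12+\sqrt{2\eps+1})$. Now recall that
$x_m=p_m+u_m$.
\end{proof}

\begin{lemma}[\textbf{trapping}]\label{l:trap}
Assume \eqref{e:cons}. There are $R>0$ and $\gamma_1\ge1$ such that, if
$\gamma\ge\gamma_1$ and $m,z,k$ are as in Lemma~\ref{l:enter}, then
$\|x_n-z-\gamma k\|\le R$ for all $n\ge m$.
\end{lemma}
\begin{proof}
Let $N$ be the number of triples $(L,b,b')$ in Lemma~\ref{l:affine}. Let
$\Pi_L$ be the projector onto $\ker(\Id-L)$, and let $\mathcal L$ be the
set of the pairs $(L,\Pi_Lb)$. With $c$ from Theorem~\ref{t:cycle}, define
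\[
\beta_0:=0,\qquad
R_j:=\sqrt{\delta^2+c(\mathcal L,1,2\eps,\beta_j)},\qquad
\beta_{j+1}:=\beta_j+2R_j+\sqrt{2\eps}.
\]
Set $R:=\max_{j\le N}R_j$. Choose $\gamma_1\ge1$ so that every triple
satisfies
\begin{equation}\label{e:g1}
\gamma\ge\gamma_1\ \text{ and }\ \Pi_Lb'\ne0
\quad\Longrightarrow\quad\|\Pi_L(b+\gamma b')\|>\beta_N.
\end{equation}

Let $\gamma\ge\gamma_1$, $\bar x:=z+\gamma k$ and $y_n:=x_n-\bar x$. A step
that uses $(L,b,b')$ reads
\[
y_{n+1}=Ly_n+o,\qquad\text{where}\quad o:=(L-\Id)\bar x+b+\gamma b'.
\]
There are at most $N$ offsets $o$. So one of the $N+1$ disjoint intervals
$\left]\beta_j,\beta_{j+1}\right]$, $0\le j\le N$, contains none of their
norms. Fix such an index $j$.

We show by induction that all steps from time $m$ on are admissible for
$(\mathcal L,1,2\eps,\beta_j)$. Inequality \eqref{e:adm} always holds, by
\eqref{e:key}. Let $n\ge m$ and suppose that the steps leading from $y_m$
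to $y_n$ are admissible. Theorem~\ref{t:cycle} gives $\|y_n\|\le R_j$, and
then \eqref{e:key} gives $\|y_{n+1}\|\le R_j+\sqrt{2\eps}$. The offset of
the next step therefore satisfies
\[
\|o\|=\|y_{n+1}-Ly_n\|\le2R_j+\sqrt{2\eps}\le\beta_{j+1}.
\]
By the choice of $j$, in fact $\|o\|\le\beta_j\le\beta_N$. By
\eqref{e:ker}, $\Pi_Lo=\Pi_L(b+\gamma b')$, so \eqref{e:g1} forces
$\Pi_Lb'=0$. Thus $o=\Pi_Lb+s$ with $s\in\ran(\Id-L)$ and
$\|s\|\le\beta_j$, and the step is admissible. It follows that
$\|y_n\|\le R_j\le R$ for all $n\ge m$.
\end{proof}

\begin{proposition}[\textbf{a common multiplier}]\label{p:mult}
Assume \eqref{e:cons}. There is $\gamma_0\ge\gamma_1$ such that, for every
$\gamma\ge\gamma_0$ and every DR sequence for $(\gamma f,\gamma g)$, there
are $m\in\mathbb N$ and $k^*\in K$ with
\begin{equation}\label{e:cs}
f(p_n)+\bar f^*(k^*)=\scal{k^*}{p_n},\qquad
g(q_n)+\bar g^*(-k^*)=-\scal{k^*}{q_n}
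\end{equation}
for all $n\ge m$. Moreover, $d_Z(\hat p_n)=O(1/n)$.
\end{proposition}
\begin{proof}
Let $\gamma\ge\gamma_1$, take $m,z,k$ from Lemma~\ref{l:enter}, and let
$n\ge m$. By Lemma~\ref{l:trap} and \eqref{e:shadow},
$\|u_n-\gamma k\|\le\sqrt{R^2+2\eps}$. Also,
$\|u_n+w_n\|=\|x_n-x_{n+1}\|\le2R$. With $R':=2R+\sqrt{R^2+2\eps}$, we
obtain
\begin{equation}\label{e:near}
\|u_n/\gamma-k\|\le R'/\gamma\quad\text{and}\quad
\|w_n/\gamma+k\|\le R'/\gamma.
\end{equation}

For $a\in X$, define a linear form on $X\times\RR$ by
$\ell_a(y,\alpha):=\alpha-\scal{a}{y}$. Set $a_n:=u_n/\gamma$, and choose
$i$ with $f(p_n)=f_i(p_n)$. By \eqref{e:piece}, the point $(p_n,f(p_n))$
minimizes $\ell_{a_n}$ over $\epi f_i$. Using \eqref{e:gen}, write this
point as a convex combination of elements of $E_i$ plus a nonnegative
combination of elements of $C$. Say that the elements with positive
coefficients are \emph{used at time $n$}. By minimality, $\ell_{a_n}$ is
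nonnegative on $C$ and vanishes on the used elements of $C$. For the same
reason, it takes the value $\ell_{a_n}(p_n,f(p_n))$ at each used
$\mathbf e\in E_i$. Since $E\subseteq\epi\bar f$, \eqref{e:rel} gives
\[
\ell_{a_n}(\mathbf e)\le\ell_{a_n}(\mathbf e')+\eps/\gamma
\qquad\text{for all used $\mathbf e\in E_i$ and all $\mathbf e'\in E$.}
\]

Let $E^\circ\subseteq E$ and $C^\circ\subseteq C$ consist of the elements
used at some time $n\ge m$. Consider the linear system in the unknown $a$,
\begin{equation}\label{e:sys}
\begin{gathered}
\ell_a(\mathbf e)\le\ell_a(\mathbf e')\quad
(\mathbf e\in E^\circ,\ \mathbf e'\in E),\\
\ell_a(\mathbf r)\ge0\quad(\mathbf r\in C),\qquad
\ell_a(\mathbf r)\le0\quad(\mathbf r\in C^\circ),
\end{gathered}
\end{equation}
together with the corresponding system for $g$ and $(q_n)$, in which $a$ is
replaced by $-a$. Each inequality of the joint system holds up to
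$\eps/\gamma$ at some point $u_n/\gamma$ or $-w_n/\gamma$. By
\eqref{e:near}, all of them hold up to $\lambda/\gamma$ at the single point
$k$, where $\lambda$ depends only on $f$ and $g$.

The joint system is determined by four subsets of fixed finite sets, so it
belongs to a finite list that depends only on $f$ and $g$. By
Fact~\ref{f:poly}(iii), there is $\eta>0$ such that every unsolvable system
on this list is violated by at least $\eta$ at every point. Choose
$\gamma_0\ge\gamma_1$ with $\lambda/\gamma_0<\eta$. For
$\gamma\ge\gamma_0$, the joint system then has a solution $k^*$.

By \eqref{e:gen} and \eqref{e:sys},
$\min_{\epi\bar f}\ell_{k^*}=-\bar f^*(k^*)$ is attained at every element
of $E^\circ$, and $\ell_{k^*}$ vanishes on $C^\circ$. So the minimum is
attained at $(p_n,f(p_n))$ for every $n\ge m$. This is the first identity
in \eqref{e:cs}, and the second follows in the same way.

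Set $\nu:=-\bar f^*(k^*)-\bar g^*(-k^*)$. Weak duality gives $\nu\le\mu$.
By \eqref{e:cs} and \eqref{e:id}, for $n\ge m$,
\[
0\le\pi(p_n,q_n)\le f(p_n)+g(q_n)-\mu-\scal{k_0}{p_n-q_n}
=\nu-\mu+\scal{k^*-k_0}{x_n-x_{n+1}}.
\]
The last term has bounded partial sums. Hence $\nu=\mu$, that is,
$k^*\in K$, and $\sum_n\pi(p_n,q_n)<+\infty$. By convexity,
$\pi(\hat p_n,\hat q_n)=O(1/n)$. Since
$\hat p_n-\hat q_n=(x_0-x_n)/n=O(1/n)$, the final claim follows from
\eqref{e:eb}.
\end{proof}

We can now remove the assumption that the relaxation is consistent.

\begin{theorem}[\textbf{main result}]\label{t:main}
Let $f$ and $g$ be mixed-integer linear, and suppose that
$0\in\dom\bar f^*+\dom\bar g^*$. Set $v:=P_{\dom\bar f-\dom\bar g}(0)$.
Then $\bar f+\bar g(\cdot-v)$ attains a finite minimum $\mu$; let $Z$ be
its set of minimizers. There is $\gamma_0>0$ such that, for every
$\gamma\ge\gamma_0$ and every DR sequence for $(\gamma f,\gamma g)$, the
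following hold:
\begin{enumerate}
\item The sequences $(x_n+nv)$, $(p_n)$ and $(q_n)$ are bounded.
\item There is $k^*\in X$ such that
$f(p_n)+g(q_n)=\mu+\scal{k^*}{p_n-q_n-v}$ for all large $n$.
\item $d_Z(\hat p_n)=O(1/n)$ and $\hat p_n-\hat q_n-v=O(1/n)$.
\item $\frac1n\sum_{j<n}\big(f(p_j)+g(q_j)\big)=\mu+O(1/n)$.
\item If an affine function $\ell$ is nonnegative on $\dom f$ and vanishes
on $Z$, then $\sum_n\ell(p_n)<+\infty$.
\end{enumerate}
If $f$ and $g$ are indicator functions, then these conclusions hold for
every $\gamma>0$.
\end{theorem}
\begin{proof}
The hypothesis gives $v_R=0$. By Facts~\ref{f:BM} and~\ref{f:poly}(i), $v$
is the minimal displacement vector for every $\gamma$, and the minimum is
attained. Item (i) follows from Theorem~\ref{t:bdd}.

The pair $(\tilde f,\tilde g)$ of Proposition~\ref{p:reduce} does not
depend on $\gamma$, and it satisfies \eqref{e:cons} with the present $\mu$
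and $Z$. Let $\gamma_0$ be its threshold from Proposition~\ref{p:mult}, and
apply that proposition to $(x_n+nv,p_n,q_n+v)_{n\ge n_0}$. Adding the two
identities in \eqref{e:cs} gives (ii). Omitting finitely many terms changes
the means of a bounded sequence by $O(1/n)$, so the first part of (iii)
follows as well. Next,
\[
\sum_{j<n}(p_j-q_j-v)=x_0-(x_n+nv)
\]
is bounded. This gives the second part of (iii) and, together with (ii),
also (iv). For (v), note that
\[
0\le\sum_{j<n}\ell(p_j)=n\,\ell(\hat p_n)
\le n\,\|\nabla\ell\|\,d_Z(\hat p_n)=O(1).
\]
Finally, indicator functions do not change when multiplied by $\gamma$.
\end{proof}

By (ii), if $p_n-q_n=v$ at a sufficiently late step, then $p_n$ is a
\emph{global} minimizer of $f+g(\cdot-v)$. By (v), a binary variable that
has the same value $0$ or $1$ in all relaxed solutions is fixed at that
value after finitely many steps.

\begin{example}[\textbf{the threshold and the recession condition are needed}]
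\label{ex:line}
Let $X=\RR$, $g(y)=-y$ and $0<\gamma<\frac12$. The constant sequence
$(\gamma,0,0)$ is a DR sequence for each of the following choices of $f$.
\begin{enumerate}
\item $f=\iota_{\{0,1\}}$. Here $Z=\{1\}$, so Theorem~\ref{t:main}(iii)
fails for small $\gamma$.
\item $f=\iota_{\{0\}\cup[1,+\infty[}$. The two pieces have different
recession cones. The convexified problem has $Tx=\max\{x,0\}+\gamma$ and
$v=-\gamma$, so the conclusion of Theorem~\ref{t:bdd}(i) fails.
\end{enumerate}
\end{example}

We finish with three applications. The first concerns the shadows
themselves rather than their means.

\begin{corollary}[\textbf{shadow convergence and the relaxation gap}]
\label{c:gap}
In Theorem~\ref{t:main}, let $X=\RR^d$, let $g$ be convex, and let
$f=\varphi+\iota_B$, where $\varphi$ is polyhedral convex and
$B=\{0,1\}^l\times\RR^{d-l}$. Suppose that $Z=\{z\}$ and
$\gamma\ge\gamma_0$. Then the following are equivalent:
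\begin{enumerate}
\item $(p_n)$ converges.
\item $f+g(\cdot-v)$ attains the value $\mu$.
\item $z\in B$.
\end{enumerate}
In this case $p_n\to z$, and $z$ is a global minimizer of $f+g(\cdot-v)$.
\end{corollary}
\begin{proof}
If (i) holds, then the limit is $\lim\hat p_n=z$, and $B$ is closed. If
(ii) holds, then the point in question lies in $Z\cap\dom f$. So each of
(i) and (ii) implies (iii).

Assume (iii). Apply Theorem~\ref{t:main}(v) to $y\mapsto y_j$ or
$y\mapsto1-y_j$ for $j\le l$. It shows that the first $l$ coordinates of
$p_n$ eventually equal those of $z$. From then on, we have a DR sequence
for the convex pair $(\gamma f_i,\gamma g)$, where $f_i$ is $\varphi$ with
these coordinates fixed. Since $x_n/n\to-v$, Fact~\ref{f:pazy} shows that
this pair has minimal displacement vector $v$ and that $p_n-q_n\to v$.
Since $(p_n)$ is bounded, Theorem~\ref{t:bdd}(iv) shows that this pair has
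$v_R=0$. By Facts~\ref{f:BM}(iii) and~\ref{f:poly}(i), $(p_n)$ converges,
and its limit must be $z$. Lower semicontinuity and
Theorem~\ref{t:main}(ii) now give $f(z)+g(z-v)\le\mu$. Equality follows
because $f+g(\cdot-v)\ge\mu$.
\end{proof}

\begin{corollary}[\textbf{combinatorial feasibility}]\label{c:feas}
Let each of the nonempty sets $U,V\subseteq\RR^d$ be a polyhedron or a
finite union of polytopes, and let $v:=P_{\conv U-\conv V}(0)$. For every
DR sequence for $(\iota_U,\iota_V)$, the following hold:
\begin{enumerate}
\item $(x_n+nv)$ is bounded. In particular, $(x_n)$ is bounded if and only
if $\conv U\cap\conv V\ne\varnothing$.
\item The distance from $\hat p_n$ to $\conv U\cap(v+\conv V)$ is $O(1/n)$.
\item If $U$ and $V$ are finite subsets of $\mathbb Q^d$ and ties are
broken by fixed orderings, then $(x_n+nv,p_n,q_n)$ is eventually periodic.
\end{enumerate}
\end{corollary}
\begin{proof}
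Items (i) and (ii) are contained in Theorem~\ref{t:main}. In (iii), $v$ is
rational, being the projection of $0$ onto the affine hull of a face of a
rational polytope. So the bounded sequence $(x_n+nv)$ lies in a translate
of a lattice and takes finitely many values. For $n\ge n_0$,
Proposition~\ref{p:reduce} shows that $p_n$ is the first nearest point to
$x_n+nv$ in $U\cap H$, and similarly for $q_n$. Hence $x_n+nv$ determines
$p_n$, $q_n$ and $x_{n+1}+(n+1)v$.
\end{proof}

For the last application, let $Y$ be a linear subspace of $X$ and let
$\rho>0$. \emph{Progressive hedging} \cite{RW91} starts from $\zeta_0\in Y$
and $\omega_0\in Y^\perp$ and iterates
\begin{gather*}
\xi_n\in\argmin\big(f+\scal{\omega_n}{\cdot}
+\tfrac\rho2\|\cdot-\zeta_n\|^2\big),\\
\zeta_{n+1}=P_Y\xi_n,\qquad
\omega_{n+1}=\omega_n+\rho(\xi_n-\zeta_{n+1}).
\end{gather*}
In a stochastic integer program with finitely many scenarios, $Y$ is the
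nonanticipativity subspace, the inner product is weighted by the
probabilities, and $f$ is the expected scenario cost. With bounded integer
variables, $f$ has the form \eqref{e:MILP}. The Lagrangian dual problem is
to maximize $\inf(f+\scal{\omega}{\cdot})$ over $\omega\in Y^\perp$.

\begin{corollary}[\textbf{progressive hedging}]\label{c:PH}
Let $f$ be mixed-integer linear, and suppose that $\bar f$ attains a finite
minimum $\mu$ on $Y$, with set of minimizers $Z$. Then $(\xi_n)$,
$(\zeta_n)$ and $(\omega_n)$ are bounded for every $\rho>0$. There are
$\rho_0,R>0$ such that the following hold whenever $\rho\le\rho_0$:
\begin{enumerate}
\item $\frac1n\sum_{j<n}f(\xi_j)=\mu+O(1/n)$ and
$d_Z\big(\frac1n\sum_{j<n}\xi_j\big)=O(1/n)$.
\item There is a dual solution $\omega^*$ such that $\xi_n$ minimizes
$f+\scal{\omega^*}{\cdot}$ for all large $n$.
\item For all large $n$, $\omega_n$ is within $R\rho$ of a dual solution.
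\end{enumerate}
\end{corollary}
\begin{proof}
Set $\gamma:=1/\rho$ and $g:=\iota_Y$. Substitution shows that
\[
(x_n,p_n,q_n):=(\zeta_n-\gamma\omega_n,\ \xi_n,\ 2\zeta_{n+1}-\zeta_n)
\]
is a DR sequence for $(\gamma f,\gamma g)$. Condition \eqref{e:cons} holds,
so $v=0$, and the set of dual solutions is $-K$. Boundedness follows from
Theorem~\ref{t:bdd}, since $\zeta_n\perp\omega_n$. Items (i) and (ii)
follow from Theorem~\ref{t:main} and Proposition~\ref{p:mult}. For (iii),
project the estimate of Lemma~\ref{l:trap} onto $Y^\perp$ to obtain
$\gamma\|\omega_n+k\|\le R$.
\end{proof}

\end{document}
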